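\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\half}{\frac12}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\sq}[1]{\big[\!\big[#1\big]\!\big]}

\begin{document}
\title{Exact 2-Body Spin-$\half$ Hamiltonian for Topological Color Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a Hamiltonian of spins-$\half$ with finite-range two-body interactions whose ground space is exactly a topological color code, up to an explicit finite-depth circuit. No perturbation theory is involved. The ground space is the same for all positive couplings, and we prove a size-independent gap for all of them. For couplings of any sign, every energy level carries the full $16^g$-fold degeneracy of the code on a surface of genus $g$, compared with $4^g$ in the ruby lattice model, and the transversal one-qubit Clifford gates are exact symmetries. The results on the ground space and the gap extend to every gapped frustration-free local Hamiltonian, commuting or not. In particular, all Levin--Wen models have exact two-body spin-$\half$ versions. The price is a large unit cell and a small gap.
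\end{abstract}

\tableofcontents

\section{Introduction}
\label{sect_I}

Topological color codes (TCC) \cite{clifford,topo3D} protect quantum information in the ground space of a local Hamiltonian, and they admit transversal Clifford gates. On the honeycomb lattice, that Hamiltonian couples six spins at a time. A more physical substitute should meet two demands:

\noindent i/ to contain only spins-$\half$ that interact in pairs;

\noindent ii/ to keep, without approximation, the properties that make the code useful.

\noindent The properties that we have in mind are these:
\begin{itemize}
\item Ground states that are known in closed form.
\item A ground state degeneracy with no splitting at any size.
\item An energy gap that survives in the thermodynamic limit.
\item Logical operations that commute with the Hamiltonian.
\end{itemize}

Bombin, Kargarian and Martin-Delgado \cite{source,anyonic,large} found a model on the ruby lattice that meets the first demand and part of the second. Its integrals of motion give an exact $4^g$-fold degeneracy on a surface of genus $g$. The color code itself, with its $16^g$ ground states, appears at ninth order of a strong coupling expansion.

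Here we give a model that meets both demands. The method uses very little of the structure of the code. It shows that, as far as ground states and the existence of a gap are concerned, any frustration-free local model can be replaced exactly by one with 2-body interactions between spins-$\half$.

\section{Target Models: Color Codes and Frustration-Free Hamiltonians}
\label{sect_II}

A 2-colex is a trivalent lattice with 3-colorable plaquettes \cite{topo3D}. Take one on a closed orientable surface of genus $g$ and put a spin-$\half$ on each vertex. We call these the \emph{code spins}. A plaquette $p$ has an even number $\ell_p$ of vertices and carries the stabilizers
\be
S^w_p=(-1)^{\ell_p/2}\prod_{j\in p}\sigma^w_j,\qquad w=x,y,z .
\ee
They all commute, and $S^x_pS^y_p=S^z_p$. The color code is their common $+1$ eigenspace, and it encodes $4g$ qubits \cite{clifford}. The sign is a choice of basis: the lattice is bipartite, and conjugation by $\sigma^z$ on one sublattice turns $S_p^x,S_p^y$ into the unsigned products of \cite{source}. The operator
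\be
O_p=\tfrac14\,(3-S^x_p-S^y_p-S^z_p)
\label{color_O}
\ee
projects onto the states with a vortex at $p$. So $\sum_pO_p$ has the code as its kernel, and a gap of at least $1$.

It takes no more work to treat any target Hamiltonian of the form
\be
H_0=\sum_pO_p^2,\qquad O_p=O_p^\dagger,\quad \|O_p\|\le1 .
\label{target}
\ee
Any sum of positive terms of norm at most $1$ can be written in this way. It is frustration-free if $\ker H_0\neq0$. We assume that $O_p$ acts on a set of at most $\ell$ code spins, which we still call a plaquette. Two different plaquettes are neighbors, $p\sim q$, if they share a spin. The number $r_p$ of neighbors is assumed to satisfy $1\le r_p\le r$; an isolated term can be split into two halves.

We expand each $O_p$ in distinct Pauli strings, leaving the index $p$ implicit:
\be
O_p=\sum_\alpha\kappa_\alpha P_\alpha,\qquad
P_\alpha=\sigma_{\alpha,\ell_\alpha}\cdots\sigma_{\alpha,1},\qquad
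\sum_\alpha\kappa_\alpha^2\le1 .
\label{expansion}
\ee
The factors of $P_\alpha$ are Pauli matrices on different spins, and $\alpha=0$ labels the identity, with $\ell_0=0$. The $\kappa_\alpha$ are real, and the sum of their squares is the normalized trace of $O_p^2$. We list at least one string besides the identity, and set
\be
M_p=2\sum_\alpha\ell_\alpha,\qquad M=\max_pM_p\le 2\ell\,4^\ell .
\ee
For the color code $\alpha=0,x,y,z$, and we order the vertices of $p$ in the same way in the three strings. On the honeycomb lattice $\ell=r=6$ and $M=36$.

\section{Exact Lattice Hamiltonian with 2-Body Interactions}
\label{sect_III}

Two general results limit the search for such a model. Commuting 2-body terms cannot produce topological order \cite{BV}. And if 2-body terms on spins-$\half$ can all be minimized at once, some ground state is a product of one- and two-spin states \cite{chen}. Earlier work gets around these obstacles in three ways.

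The first is to obtain the code as an effective Hamiltonian. This is what happens in Kitaev's honeycomb model \cite{honeycomb}, which is solvable by free fermions, in the ruby model \cite{source}, and in the gadgets of \cite{koenig,brell}. In all of them the code is reached in a limit of the couplings. The exact symmetries of the ruby model form a subsystem code \cite{subsystem}, which protects $2g$ of the $4g$ qubits.

The second is to use larger particles. Ocko and Yoshida \cite{OY} gave 2-body models for the toric code and the quantum doubles that are provably gapped, and whose ground spaces are related to the codes by local unitaries. Their particles have three or more levels. They left open whether non-commuting terms can be simulated in this way.

The third is to use blockade interactions between two-level systems \cite{maier,buechler}. Fell, Maier, B\"uchler and Lang \cite{fell} recently proved that these models are gapped, with quantum double order, if a transverse field is weak enough. Their ground states are not known in closed form, and the degeneracy is split at finite size.

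Can the exactness of the second approach be had with spins-$\half$ alone? We show below that it can, for every frustration-free target.

Several ingredients are borrowed. Each plaquette carries a Feynman--Kitaev clock \cite{KSV}, as in \cite{koenig,OY}. From Rudolph \cite{rudolph} we take two devices that he used to build a $\mathsf{QMA}_1$-complete 2-local problem, where an inverse polynomial gap is enough. One is to split a one-particle clock according to the eigenvalue of a spin, so that a gate becomes a 2-body term. The other is to test a kernel with a linear combination of Pauli strings. Diagonal interactions that compress to non-commuting ones also appear in the approximate reduction of \cite{GKR}. What we add is a way to run extensively many clocks on shared spins, with exact ground states, a constant gap and exact symmetries.

\subsection{The Model}

Inside each plaquette $p$ we place a cluster of auxiliary spins-$\half$. We regard them as hardcore bosons and name each one by its lowering operator. They come in two kinds:
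\begin{itemize}
\item \emph{Token spins} $a_t$ and $b_t$, with $t\in\{0,1\}^{r_p}$. There is one bit $t_q$ for each neighbor $q$, and $\one$ is the string of all ones.
\item \emph{Chain spins} $c_{\alpha,j,\pm}$, with $1\le j\le\ell_\alpha$. There are $M_p$ of them.
\end{itemize}
Let $N_p$ count the bosons in the cluster, and $R_p$ those on its chain spins. We define
\be
\begin{aligned}
&d_{\alpha,0}=\frac{a_\one}{\sqrt{M_p}},\qquad
d_{\alpha,2j-1}=\frac{c_{\alpha,j,+}+c_{\alpha,j,-}}{\sqrt2},\qquad
d_{\alpha,2j}=\frac{c_{\alpha,j,+}-c_{\alpha,j,-}}{\sqrt2},\\
&\tau_{\alpha,2j-1}=1,\qquad \tau_{\alpha,2j}=\sigma_{\alpha,j},\qquad
Q_{\alpha,i}=\tau_{\alpha,i}\cdots\tau_{\alpha,1}.
\end{aligned}
\ee
Thus $Q_{\alpha,0}=1$ and $Q_{\alpha,2\ell_\alpha}=P_\alpha$. For $q\sim p$ and $\epsilon=0,1$ we also need the densities
\be
m^z_{pq}(\epsilon)=\sum_{t:\,t_q=\epsilon}a_t^\dagger a_t+\epsilon R_p,\qquad
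m^x_{pq}(\epsilon)=\sum_{s:\,s_q=\epsilon}b_s^\dagger b_s ,
\ee
which act on cluster $p$. The Hamiltonian is
\be
H=\sum_p\big(J_NH^N_p+J_FH^F_p+J_CH^C_p\big)+J_T\sum_{\langle p,q\rangle}H^T_{pq}.
\label{H}
\ee
With the abbreviation $\sq{A}=A^\dagger A$, its terms are
\begin{align}
H^N_p&=(N_p-1)^2,\\
H^F_p&=\sum_s\sq{\,b_s-\textstyle\sum_tF_{st}\lambda_ta_t\,},\\
H^C_p&=\sum_\alpha\sum_{i=1}^{2\ell_\alpha}\sq{\,d_{\alpha,i}-\tau_{\alpha,i}\,d_{\alpha,i-1}\,}
+\sq{\,\textstyle\sum_\alpha\kappa_\alpha d_{\alpha,2\ell_\alpha}\,},\label{HC}\\
H^T_{pq}&=\sum_{\epsilon=0,1}\big(m^z_{pq}(\epsilon)\,m^z_{qp}(\epsilon)+m^x_{pq}(\epsilon)\,m^x_{qp}(1-\epsilon)\big).
\end{align}
Here $F_{st}=2^{-r_p/2}(-1)^{s\cdot t}$ is the Hadamard matrix, $\lambda_\one=\sqrt2$, and $\lambda_t=1$ otherwise. All terms are positive and conserve every $N_p$.

The interactions are 2-body. The terms $H^N$ and $H^T$ are Ising couplings and fields. If $A$ is a real combination of lowering operators, $\sq{A}$ consists of $\sigma^x\sigma^x+\sigma^y\sigma^y$ couplings and fields. The only terms that contain a code spin are those with even $i$ in \eqref{HC}, and there the hopping cancels:
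\be
\sq{\,d_{\alpha,2j}-\sigma_{\alpha,j}\,d_{\alpha,2j-1}\,}
=(1-\sigma_{\alpha,j})\,c^\dagger_{\alpha,j,+}c_{\alpha,j,+}
+(1+\sigma_{\alpha,j})\,c^\dagger_{\alpha,j,-}c_{\alpha,j,-}.
\ee
A cluster couples only to itself, to its own code spins and to the neighboring clusters. On the honeycomb lattice the model is translation invariant, with $128+36+2=166$ spins per hexagon.

The terms work as follows. $H^N_p$ keeps one boson in the cluster. As it moves along chain $\alpha$ it applies $P_\alpha$ to the code spins, and the last term of \eqref{HC} then tests $O_p$. Neighboring clocks would disturb each other, so each pair of neighbors shares a token. The chains start at $a_\one$, where $p$ holds all of its tokens, as in the dining philosophers' problem \cite{CM}. Each token must also be in a superposition of its two owners, or some clock would never run. This is enforced through the spins $b_s$, which display the tokens in the conjugate basis.

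For the color code, the model has the following features:
\begin{itemize}
\item Exact $16^g$-fold degeneracy of the whole spectrum, for all couplings.
\item Plaquette, string-net and transversal Clifford symmetries.
\item Explicit ground states, which are the same for all positive couplings.
\item A gap for all positive couplings and all sizes.
\end{itemize}
The precise statements are these.

\begin{theorem}\label{thm_sym}
Let the target be a color code on $n$ spins, and let the couplings be any real numbers. Every Pauli string $E$ that commutes with the stabilizers extends to a symmetry $\hat E$ of $H$, and the $\hat E$ obey the same algebra as the $E$. The multiplicity of every eigenvalue of $H$ is a multiple of $16^g$. For every one-qubit Clifford gate $C$, the operator $C^{\otimes n}$ also extends to a symmetry $\hat C$.
\end{theorem}

\begin{theorem}\label{thm_gap}
Let $H_0$ be any target \eqref{target}, and let all four couplings be at least $J>0$. There are a product $G=G^\dagger$ of commuting local unitaries, and a sum $K$ of commuting local projectors on the auxiliary spins with a unique zero-energy state $\Omega$, such that
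\be
\ker H=G\,(\Omega\otimes\ker H_0),\qquad GHG\ \ge\ \gamma J\,(K+H_0),
\label{main}
\ee
\be
\gamma^{-1}=9\,(2^{r+3}+1)(2\ell+1)(16r\ell+M).
\ee
The map $\psi\mapsto G(\Omega\otimes\psi)$ is a finite-depth circuit and does not depend on the couplings. In particular, if $H_0$ is frustration-free with gap $\Delta_0$, then $H$ has the same ground state degeneracy and a gap of at least $\gamma J\min(1,\Delta_0)$.
\end{theorem}

\subsection{Integrals of Motion}
\label{sect_IOM}

We start with Theorem~\ref{thm_sym}. The integrals of motion (IOM) are built from two gates on a pair $c_{\alpha,j,\pm}$. The gate $\sigma^z\sigma^z$ changes the signs of both $d_{\alpha,2j-1}$ and $d_{\alpha,2j}$. The swap changes the sign of $d_{\alpha,2j}$ only. These gates commute, square to $1$ and preserve $R_p$. So we can give any signs we like to the $d_{\alpha,i}$ with $i\geq1$, without affecting $H^N$, $H^F$ or $H^T$.

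Let $E$ be a Pauli string that commutes with every $P_\alpha$ of every plaquette. Define signs by
\be
E\,Q_{\alpha,i}\,E^\dagger=\eta_{\alpha,i}\,Q_{\alpha,i},\qquad\text{so that}\quad\eta_{\alpha,0}=\eta_{\alpha,2\ell_\alpha}=1 .
\ee
Let $\pi(E)$ be the product of pair gates that sends $d_{\alpha,i}\mapsto\eta_{\alpha,i}d_{\alpha,i}$, and put $\hat E=E\otimes\pi(E)$. Conjugation by $E$ multiplies $\tau_{\alpha,i}$ by $\eta_{\alpha,i}\eta_{\alpha,i-1}$. Hence conjugation by $\hat E$ gives
\be
d_{\alpha,i}-\tau_{\alpha,i}d_{\alpha,i-1}\ \mapsto\ \eta_{\alpha,i}\,(d_{\alpha,i}-\tau_{\alpha,i}d_{\alpha,i-1}),\qquad d_{\alpha,2\ell_\alpha}\mapsto d_{\alpha,2\ell_\alpha}.
\ee
Every term of \eqref{HC} is invariant, and $[H,\hat E]=0$. The signs are multiplicative in $E$, so $\pi(E)\pi(E')=\pi(EE')$ and
\be
\hat E\,\hat E'=\widehat{EE'}
\ee
on the whole Hilbert space.

The gates in $\pi(E)$ act only in plaquettes that meet $E$. The stabilizers therefore give local IOMs $\hat S^w_p$, which generate a $\Z_2\times\Z_2$ symmetry at each plaquette. Every closed string or string-net of the code gives an IOM along the same path. In particular, the logical operators give $\hat X_i,\hat Z_i$, $i=1,\dots,4g$, with the algebra of $4g$ qubits. They act on each eigenspace of $H$, whose dimension is then a multiple of $2^{4g}=16^g$.

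Now let $C\sigma^wC^\dagger=\epsilon_w\sigma^{w'}$, where $w\mapsto w'$ is a permutation and $\epsilon_w=\pm1$. By permuting the three chains of each cluster and applying pair gates, we get a unitary $\pi(C)$ that sends
\be
d_{w,i}\ \mapsto\ \epsilon_w^{\lfloor i/2\rfloor}\,d_{w',i}.
\ee
Put $\hat C=C^{\otimes n}\otimes\pi(C)$. It maps $d_{w,i}-\tau_{w,i}d_{w,i-1}$ to $\epsilon_w^{\lfloor i/2\rfloor}(d_{w',i}-\tau_{w',i}d_{w',i-1})$. It preserves the last term of \eqref{HC}, because $\ell_p$ is even and $\kappa_x=\kappa_y=\kappa_z$. Thus $[H,\hat C]=0$, and Theorem~\ref{thm_sym} is proved.

\subsection{Connection with the Target Model}

From here on the target is general. We first remove the code spins from the hopping terms, and then write down the ground states.

Let $e_p$ be the projector onto $N_p=1$. In this sector the states $\ket{a_t}$, $\ket{b_s}$ and $\ket{\alpha,i}=d^\dagger_{\alpha,i}\ket{{\rm empty}}$, $i\ge1$, are an orthonormal basis of the cluster. A state with $N_p=1$ has components
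\be
x(a_t),\qquad x(b_s),\qquad x_{\alpha,i}\quad(i\ge1)
\ee
in this basis, which are vectors in the Hilbert space of all the other spins. We also set $x_{\alpha,0}=x_0=x(a_\one)/\sqrt{M_p}$. We shall use the commuting projectors
\be
A_p=e_p\,a_\one^\dagger a_\one,\qquad \rho_p=e_pR_p,\qquad f_p=\prod_{q\sim p}(1-\rho_q).
\ee
The last one says that no neighboring clock is running.

Let $V_p$ be the unitary that sends $x_{\alpha,i}\mapsto Q_{\alpha,i}x_{\alpha,i}$ and acts as the identity on the range of $1-\rho_p$. Then $V_p^2=1$. Put $h_p=e_pH^C_p$ and $\tilde h_p=V_ph_pV_p$. Since $Q_{\alpha,i}=\tau_{\alpha,i}Q_{\alpha,i-1}$,
\be
\langle\tilde h_p\rangle=\sum_\alpha\sum_{i=1}^{2\ell_\alpha}\|x_{\alpha,i}-x_{\alpha,i-1}\|^2
+\Big\|\sum_\alpha\kappa_\alpha P_\alpha x_{\alpha,2\ell_\alpha}\Big\|^2 .
\label{htilde}
\ee
Apply $\|u-v\|^2\le2\|u\|^2+2\|v\|^2$ to the first sum, and Cauchy--Schwarz with \eqref{expansion} to the last term. Each $\|x_{\alpha,i}\|^2$ with $i\ge1$ gets a coefficient of at most $4$. There are at most $M_p/2$ chains, so $\|x_0\|^2$ gets at most $M_p+1$. Since $V_p$ commutes with $A_p+\rho_p$, we obtain
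\be
\tilde h_p\le4(A_p+\rho_p),\qquad h_p\le4(A_p+\rho_p).
\label{norm}
\ee

The $V_p$ of neighboring plaquettes need not commute. So we apply $V_p$ only when the neighboring clocks are at rest:
\be
G_p=1+f_p(V_p-1),\qquad G=\prod_pG_p .
\ee
Every $V_p$ commutes with every $\rho_q$, and $V_p-1=\rho_p(V_p-1)$. If $p\sim q$ then $f_p\rho_q=0$, and so $(G_p-1)(G_q-1)=0$. Otherwise $V_p$ and $V_q$ act on disjoint spins. Hence the $G_p$ are commuting Hermitian unitaries.

The operator $G$ commutes with $N_p$, $R_p$ and the occupation numbers of the token spins, and thus with $H^N$ and $H^T$. It also commutes with $H^F_p$, which conserves $N_p$ and $R_p$ and vanishes on the range of $\rho_p$.

For the chain term we separate two cases. On the range of $f_p$ we have $G_p=V_p$, and $G_q=1$ for $q\sim p$. The remaining $G_q$ commute with $f_ph_p$. Therefore
\be
f_p\,Gh_pG=f_p\,\tilde h_p .
\ee
On the range of $1-f_p$, both $Gh_pG$ and $\tilde h_p$ are bounded by $4(A_p+\rho_p)$, by \eqref{norm}. Moreover,
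\be
(1-f_p)(A_p+\rho_p)\le\sum_{q\sim p}m^z_{pq}(1)\,m^z_{qp}(1)\le\sum_{q\sim p}H^T_{pq}.
\ee
Since $f_p$ commutes with $Gh_pG$ and with $\tilde h_p$, there are no cross terms, and
\be
-4\sum_{q\sim p}H^T_{pq}\ \le\ Gh_pG-\tilde h_p\ \le\ 4\sum_{q\sim p}H^T_{pq}.
\label{decouple}
\ee
This is the key estimate: the interference between clocks is bounded by the token energy.

We turn to the tokens. Give cluster $p$ one virtual qubit for each neighbor, and embed these qubits by the isometry
\be
W_p\ket{t}=\frac1{\sqrt2}\Big(\ket{\hat t}+\sum_sF_{st}\ket{b_s}\Big),
\ee
where $\ket{\hat t}=\ket{a_t}$ for $t\ne\one$, and
\be
\ket{\hat\one}=\frac1{\sqrt2}\Big(\ket{a_\one}+\frac1{\sqrt{M_p}}\sum_\alpha\sum_{i\ge1}\ket{\alpha,i}\Big).
\ee
The range of $\Pi_p=W_pW_p^\dagger$ consists precisely of the states with $N_p=1$ and
\be
x(b_s)=\sum_tF_{st}\lambda_t\,x(a_t),\qquad x_{\alpha,i}=x_0 .
\label{range}
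\ee
Indeed, each $W_p\ket t$ satisfies these equations, and their solution space in the cluster has dimension $2^{r_p}$.

If $X,Z$ are the Pauli matrices of the virtual qubit that faces $q$, then
\be
W_p^\dagger m^z_{pq}(\epsilon)W_p=\frac{1+(-1)^\epsilon Z}4,\qquad
W_p^\dagger m^x_{pq}(\epsilon)W_p=\frac{1+(-1)^\epsilon X}4 .
\ee
On the two virtual qubits that face each other this gives
\be
(W_p\otimes W_q)^\dagger H^T_{pq}(W_p\otimes W_q)=\frac14\Big(\frac{1+Z\otimes Z}2+\frac{1-X\otimes X}2\Big).
\label{bell}
\ee
This operator annihilates $\ket\beta=(\ket{01}+\ket{10})/\sqrt2$ and is at least $\frac14$ on the other Bell states. We define
\be
\begin{aligned}
&L_{pq}=(W_p\otimes W_q)\ket\beta\bra\beta(W_p\otimes W_q)^\dagger,\qquad \Lambda_p=\prod_{q\sim p}L_{pq},\\
&K=\sum_p(1-\Lambda_p),\qquad
\Omega=\Big(\bigotimes_pW_p\Big)\bigotimes_{\langle p,q\rangle}\ket\beta ,
\end{aligned}
\ee
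where $\ket\beta\bra\beta$ acts as the identity on the other virtual qubits. The $L_{pq}$ are commuting projectors, and $\Omega$ is the unique zero-energy state of $K$.

The state $\Omega$ is prepared in two layers: first the Bell pairs, then a unitary on each cluster that extends $W_p$. Each $G_p$ overlaps a bounded number of others, so $G$ has bounded depth too.

By \eqref{range} and \eqref{bell}, $\Omega$ is annihilated by all of $H^N$, $H^F$ and $H^T$. For any state $\psi$ of the code spins, \eqref{decouple} and \eqref{htilde} then show that the energy of $G(\Omega\otimes\psi)$ is $J_C\sum_p\|O_px_0\|^2$. Now $W_p^\dagger A_pW_p=\frac14\ket\one\bra\one$, and each Bell pair gives its token to $p$ with probability $\half$. Hence
\be
\Lambda_pA_p\Lambda_p=2^{-r_p-2}\Lambda_p ,
\label{activity}
\ee
and we find
\be
\bra{\Omega}GHG\ket{\Omega}=J_C\sum_p\frac{O_p^2}{2^{r_p+2}M_p}.
\label{compression}
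\ee
As $H\ge0$, every state $G(\Omega\otimes\psi)$ with $\psi\in\ker H_0$ is an exact ground state of energy zero.

\subsection{The Energy Gap}

It remains to prove the inequality in \eqref{main}, which also shows that there are no other zero-energy states. We use a form of Kitaev's geometric lemma \cite{KSV}.

\begin{lemma}
Let $T,\Pi,L$ be orthogonal projectors with $L\le\Pi$ and $TL=0$. Suppose that $\Pi T\Pi\ge c\,(\Pi-L)$, with $0<c\le1$. Then $1-L\le\frac2c\,(T+1-\Pi)$.
\end{lemma}

\begin{proof}
Both sides annihilate the range of $L$, so we may restrict to its complement and take $L=0$. Then $\|(1-T)\Pi\|^2=\|\Pi-\Pi T\Pi\|\le1-c$. Any two projectors satisfy $\|A+B\|\le1+\|AB\|$. So $(1-T)+\Pi\le1+\sqrt{1-c}\le2-c/2$.
\end{proof}

Since all terms of $H$ are positive, it is enough to take the four couplings equal to $1$. Define
\be
\tilde H=\sum_p\big(H^N_p+H^F_p+\tilde h_p\big)+\sum_{\langle p,q\rangle}H^T_{pq}.
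\ee
We have $h_p\le H^C_p$, and each pair of neighbors occurs twice when \eqref{decouple} is summed over $p$. Therefore
\be
\tilde H\le GHG+8\sum_{\langle p,q\rangle}H^T_{pq}\le9\,GHG .
\label{step0}
\ee
We now bound $K+H_0$ by $\tilde H$ in three steps.

\emph{Clusters.} Take a state with $N_p=1$. Compare it with the solution of \eqref{range} that has the same components $x(a_t)$. The squared distance between them is
\be
\langle H^F_p\rangle+\sum_\alpha\sum_{i=1}^{2\ell_\alpha}\|x_{\alpha,i}-x_0\|^2 ,
\ee
and this is an upper bound on $\langle1-\Pi_p\rangle$. We have $\|x_{\alpha,i}-x_0\|^2\le i\sum_k\|x_{\alpha,k}-x_{\alpha,k-1}\|^2$, and $\sum_{i\le2\ell}i=\ell(2\ell+1)$. In the sectors with $N_p\ne1$ we simply use $H^N_p\ge1$. Thus
\be
1-\Pi_p\le H^N_p+H^F_p+\ell(2\ell+1)\,\tilde h_p .
\label{step1}
\ee

\emph{Tokens.} When $N_p=1$, exactly one of the four densities $m^z_{pq}(\epsilon)$, $m^x_{pq}(\epsilon)$ equals $1$ in each basis state, and the others vanish. So $T=e_pe_qH^T_{pq}$ is a projector. By \eqref{bell}, the lemma applies with $\Pi=\Pi_p\Pi_q$, $L=L_{pq}$ and $c=\frac14$:
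\be
1-L_{pq}\le8\,\big(H^T_{pq}+(1-\Pi_p)+(1-\Pi_q)\big).
\ee
Since $1-\Lambda_p\le\sum_{q\sim p}(1-L_{pq})$, summing and using \eqref{step1} gives
\be
K\le16\sum_{\langle p,q\rangle}H^T_{pq}+16r\sum_p(1-\Pi_p)\le16r\ell(2\ell+1)\,\tilde H .
\label{step2}
\ee

\emph{Code spins.} From \eqref{expansion} we have the identity
\be
O_px_0=\sum_\alpha\kappa_\alpha P_\alpha x_{\alpha,2\ell_\alpha}
-\sum_\alpha\sum_{i=1}^{2\ell_\alpha}\kappa_\alpha P_\alpha(x_{\alpha,i}-x_{\alpha,i-1}).
\ee
By Cauchy--Schwarz and \eqref{htilde}, $\|O_px_0\|^2\le(1+\sum_\alpha2\ell_\alpha\kappa_\alpha^2)\langle\tilde h_p\rangle$. In other words,
\be
A_pO_p^2\le M(2\ell+1)\,\tilde h_p .
\ee
By \eqref{activity}, the lemma applies with $T=A_p$, $\Pi=\Lambda_p$, $L=0$ and $c=2^{-r-2}$. It gives $1\le2^{r+3}(A_p+1-\Lambda_p)$. This inequality involves only auxiliary spins, so we may multiply it by $O_p^2$. Using $O_p^2\le1$,
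\be
O_p^2\le2^{r+3}\big(M(2\ell+1)\,\tilde h_p+1-\Lambda_p\big).
\label{step3}
\ee

Summing \eqref{step3} over $p$ and using \eqref{step2} and \eqref{step0}, we arrive at
\be
\begin{aligned}
K+H_0&\le(2^{r+3}+1)K+2^{r+3}M(2\ell+1)\,\tilde H\\
&\le(2^{r+3}+1)(2\ell+1)(16r\ell+M)\,\tilde H\ \le\ \gamma^{-1}GHG .
\end{aligned}
\ee
The operators $K$ and $H_0$ act on different spins, and $K$ has integer eigenvalues. Hence $K+H_0$ has kernel $\Omega\otimes\ker H_0$. For a frustration-free target its gap is at least $\min(1,\Delta_0)$. This completes the proof of Theorem~\ref{thm_gap}.

For the color code the ground space thus has dimension exactly $16^g$, so the degeneracy in Theorem~\ref{thm_sym} cannot be improved. On a honeycomb torus $\gamma^{-1}=9\cdot513\cdot13\cdot612$. Evaluating \eqref{compression} on a state with two vortices also gives an upper bound on the gap $\Delta$:
\be
2.7\times10^{-8}\,J\ \le\ \Delta\ \le\ J_C/4608 .
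\label{numbers}
\ee

The symmetries of Sec.~\ref{sect_IOM} act on the ground states as the corresponding logical gates. To see this, let $Y$ project onto the states with all chain spins empty. Then $YG(\Omega\otimes\psi)=(Y\Omega)\otimes\psi$, and $Y\Omega\ne0$. The operators $\pi(E)$ and $\pi(C)$ commute with $Y$ and are trivial on its range. Since $\hat E$ and $\hat C$ preserve the ground space, it follows that for every code state $\psi$,
\be
\hat E\,G(\Omega\otimes\psi)=G(\Omega\otimes E\psi),\qquad
\hat C\,G(\Omega\otimes\psi)=G(\Omega\otimes C^{\otimes n}\psi).
\ee

\subsection{Other Topological Orders and Codes}

The proof of Theorem~\ref{thm_gap} never assumes that the $O_p$ commute. It therefore answers the question of \cite{OY} for frustration-free targets, and does so with spins-$\half$.

The target may also have particles of any fixed dimension. We embed each particle in a few spins, extend the terms by zero on the unused levels, and add a projector onto those levels for each particle. The new projectors commute with all terms. So the kernel is unchanged, and the gap is at least $\min(1,\Delta_0)$.

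The Levin--Wen Hamiltonians \cite{LW} are, up to a constant, frustration-free sums of commuting local projectors, so $\Delta_0\ge1$. Each of them therefore has a gapped, finite-range, 2-body spin-$\half$ version with the same ground space up to a finite-depth circuit. This includes the doubled Fibonacci model, which is not the quantum double of a group and is not covered by \cite{OY,fell}.

Finally, take a stabilizer code whose generators $S_p$ have bounded weight and bounded overlap, and put $O_p=(1-S_p)/2$. The construction of $\hat E$ applies unchanged, so all $k$ logical qubits are exact IOMs. Conjugation by $G$ enlarges the support of an operator by at most a constant factor, so the distance is preserved up to such a factor. Codes of this kind exist with constant rate and linear distance \cite{PK}. They give 2-body spin-$\half$ Hamiltonians of bounded degree and constant gap whose exact ground spaces have constant rate and linear distance. These last models are not geometrically local.

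\section{Conclusions and Future Work}
\label{sect_conclusions}

We have given a 2-body spin-$\half$ Hamiltonian whose ground space is exactly the color code, up to a finite-depth circuit. It is gapped for all positive couplings. All the logical qubits of the code, and its transversal one-qubit Clifford gates, survive as exact symmetries of the whole spectrum. The results on the ground space and the gap hold for any gapped frustration-free local target.

The model is much less economical than the ruby model. It has 166 spins per hexagon instead of 6, and a spin interacts with all the others in its cluster. The gap \eqref{numbers} is small, far below that obtained in \cite{OY} with larger particles. We have not tried to optimize these numbers. Some lines for further study are the following.

Most of the spins go into the tokens, which also cost a factor $2^{-r}$ in the gap, so a better way of scheduling the clocks would help on both counts. One may also ask whether nearest-neighbor couplings on a planar lattice are enough for an exact construction.

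The four couplings in \eqref{H} are free, but the amplitudes inside each term are fixed. We have not studied perturbations that change them. We have also not solved for the excited states. Their vortex content is conserved, and \eqref{main} bounds their energies from below. When some couplings are negative the $16^g$-fold degeneracy persists, and it would be interesting to know which phases then appear.

\end{document}
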